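\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\gt g}
\newcommand{\q}{\gt q}
\newcommand{\p}{\gt p}
\newcommand{\el}{\gt l}
\newcommand{\te}{\gt t}
\newcommand{\ut}{\gt u}
\newcommand{\h}{\gt h}
\newcommand{\de}{\gt d}
\newcommand{\ah}{\gt a}
\newcommand{\spn}{\gt{sp}_{2n}}
\newcommand{\cK}{\mathcal K}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\un}{\underline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

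\title{On the index of seaweed subalgebras: a direct proof of the meander formula in type {\sf C}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev and Yakimova expressed the index of a seaweed subalgebra of $\spn$ through the
cycles and segments of its meander graph. Their proof rests on Panyushev's reduction
procedure and on a separate formula for parabolic subalgebras.

In this paper, we give a short self-contained proof that needs neither. A seaweed embeds in the
direct sum of the two Levi subalgebras that define it, and there it degenerates to a solvable
subalgebra. This one degeneration bounds the index both from above and from below by the
dimension of the space on which the longest elements of the two Weyl groups agree. That
dimension is then read off the graph. The argument does not depend on the type, so it also proves the
formulas of Dergachev--Kirillov and Tauvel--Yu--Joseph.
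\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

\noindent
A linear function $\xi$ on a Lie algebra $\q$ defines the skew-symmetric form
$B_\xi(x,y)=\xi([x,y])$, and the least value of $\dim\Ker B_\xi$ is the {\it index\/} of $\q$,
denoted $\ind\q$. Dergachev and Kirillov~\cite{DK} attached a {\it meander graph\/} to each seaweed
subalgebra of $\gt{gl}_n$ and obtained the index by counting its components. Seaweeds in other
reductive Lie algebras were introduced by Panyushev~\cite{P}. For a seaweed $\q\subset\spn$, the meander graph
has a mirror symmetry $\sigma$, and the main result of Panyushev and
Yakimova~\cite[Theorem\,3.2]{PY} is that
\begin{equation}\label{eq:main}
\ind\q=\#\{\text{cycles}\}+\tfrac12\,\#\{\text{segments that are not $\sigma$-stable}\}.
\end{equation}
An equivalent formula was found independently by Coll, Hyatt, and Magnant~\cite{CHM}.
Both proofs follow the graph through a sequence of reductions and quote three earlier results:
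the reduction formulas for the index~\cite[Theorem\,5.2]{P}, the index of the parabolic subalgebras at which
the reduction stops~\cite[Theorem\,5.5]{P}, and a lemma on the effect of a reduction on the graph
(\cite[Lemma\,5.4(i)]{MY} in the case of~\cite{PY}). Another route is to quote the general index formula of
Tauvel, Yu, and Joseph. Tauvel and Yu~\cite{TY} proved the upper bound in it and conjectured equality, which
Joseph~\cite[Section\,8]{J06} established in the course of his study of semi-invariants.

In this paper, we prove \eqref{eq:main} without using any earlier result on the index.
Let $\el_1,\el_2$ be the Levi subalgebras of the two parabolics defining $\q$, and let $w_1,w_2$ be the
longest elements of their Weyl groups. In Section~\ref{sect:deg}, we show that
\[
\ind\q=\dim\Ker(w_1-w_2).
\]
Both inequalities come from one degeneration of $\q$ inside $\el_1\oplus\el_2$. There are no cases to
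consider, and parabolic subalgebras need no separate treatment.
In type {\sf C}, the elements $w_1$ and $w_2$ interchange the ends of the upper and of the lower arcs, respectively,
and \eqref{eq:main} follows in a few lines (Section~\ref{sect:C}).

The equality for $\ind\q$ just displayed is a restatement of the Tauvel--Yu--Joseph formula (Section~\ref{sect:other}), so our
contribution is the proof, and chiefly the lower bound. Several ingredients are borrowed.
The upper bound uses Kostant's cascade~\cite{J77,Ko}, as in~\cite{TY}. Counting with the
two involutions of a meander graph goes back to~\cite{DK} and is also used in~\cite{CHM}. The idea of the
lower bound comes from the theory of Poisson--Lie groups. Lagrangian subalgebras like ours and their degenerations are
studied in~\cite{Ka,EL}, the associated double cosets in~\cite{LY}, and the number $\dim\Ker(w_1-w_2)$ is
familiar as the corank of the standard Poisson structure on a double Bruhat cell~\cite{KZ}.
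We use no result of that theory, and we are not aware of an earlier application of it to the index of seaweeds.

We work over an algebraically closed field $\Bbbk$ of characteristic zero.

\section{Preliminaries on seaweeds, meander graphs, and the cascade}\label{sect:prelim}

\noindent
Let $\g$ be the Lie algebra of a connected reductive group, with a non-degenerate invariant symmetric
form $(\ ,\ )$ and opposite Borel subalgebras $\gt b,\gt b^-$. Put $\te=\gt b\cap\gt b^-$. We write $e_\alpha$ for a root vector,
$\hgt\alpha$ for the height of a root $\alpha$, and $r_\alpha$ for the corresponding reflection.
A (standard) {\it seaweed\/} is a subalgebra $\q=\p_1\cap\p_2$, where $\p_1\supset\gt b$ and $\p_2\supset\gt b^-$ are parabolic.
Let $\el_i=\ut_i^-\oplus\te\oplus\ut_i^+$ be the Levi subalgebra of $\p_i$ containing $\te$, let $\Delta_i^+$ be its set of
positive roots, and let $w_i\in GL(\te)$ be the longest element of its Weyl group. Then
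\begin{equation}\label{eq:q}
\q=\ut_1^-\oplus\te\oplus\ut_2^+ .
\end{equation}

{\bf I. Meander graphs.} We follow~\cite[Section\,2]{PY}. Realise $\spn$ in $\gt{gl}_{2n}$ by means of an antidiagonal form, so that
$\gt b$ is upper triangular. Set $I=\{1,\dots,2n\}$ and $\sigma(i)=2n+1-i$. Viewing a diagonal matrix as a function on $I$, we have
\[
\te=\{f\colon I\to\Bbbk \mid f\circ\sigma=-f\}.
\]
The parabolic $\p_1$ is given by a composition $\un a=(a_1,\dots,a_s)$, possibly empty, with $d=n-\sum a_i\ge0$.
Cut $I$ into consecutive blocks of sizes $a_1,\dots,a_s,2d,a_s,\dots,a_1$. The block-diagonal matrices in $\spn$ form
$\el_1\simeq\gt{gl}_{a_1}\oplus\dots\oplus\gt{gl}_{a_s}\oplus\gt{sp}_{2d}$. Let $\tau_1$ be the involution of $I$ that
reverses each block. In the same way, $\p_2$ is given by a composition $\un b$, which yields an involution $\tau_2$.
We write $\q=\q^{\sf C}_n(\un a{\mid}\un b)$.

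The {\it meander graph\/} $\Gamma^{\sf C}_n(\un a{\mid}\un b)$ has vertex set $I$, an upper arc for each pair of points
interchanged by $\tau_1$, and a lower arc for each pair interchanged by $\tau_2$. Note the following.
\begin{itemize}
\item Every component is either a {\it segment\/} (possibly one vertex) or a {\it cycle}.
Upper and lower arcs alternate along a cycle, so its length is even (possibly two).
\item The involution $\sigma$ commutes with $\tau_1$ and $\tau_2$, hence it acts on the graph.
\item An arc between $\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$ comes from a middle block. Therefore its ends are $i$ and $\sigma(i)$ for some $i$.
\end{itemize}

{\bf II. The cascade.} The next lemma is classical, see~\cite{J77,Ko}. We include the usual proof.

\begin{lm}\label{lm:cascade}
Let $\de=\ut^-\oplus\h\oplus\ut$ be a triangular decomposition of a reductive Lie algebra, and $w$ the longest element of
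its Weyl group. There is a set $\cK$ of pairwise orthogonal positive roots with the following properties:
\begin{itemize}
\item[{\sf (i)}] $w=\prod_{\beta\in\cK}r_\beta$;
\item[{\sf (ii)}] if $\xi\in\ut^*$ equals $1$ on $e_\beta$ for $\beta\in\cK$ and vanishes on the other root spaces, then
the kernel of $B_\xi$ on $\ut$ is spanned by the $e_\beta$, $\beta\in\cK$.
\end{itemize}
\end{lm}
\begin{proof}
If $\ut=0$, take $\cK=\varnothing$. Otherwise, let $\theta$ be the highest root of a simple ideal. Then
$\alpha(\theta^\vee)\in\{0,1\}$ for all positive roots $\alpha\ne\theta$ \cite[VI.1.8]{Bou}, so the eigenspace decomposition
for $\theta^\vee$ is $\ut=\ut(0)\oplus\ut(1)\oplus\Bbbk e_\theta$. The centraliser of $\theta^\vee$ is reductive and has fewer roots, and its positive
part is $\ut(0)$. Let $w'$ be its longest element and $\cK'$ the set given for it by induction. Put $\cK=\cK'\cup\{\theta\}$.

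(i) The element $r_\theta w'$ makes the roots of $\ut(0)$ negative. It also sends $\theta^\vee$ to $-\theta^\vee$, hence it makes all other
positive roots negative. Thus $r_\theta w'=w$.

(ii) The three summands of $\ut$ are mutually $B_\xi$-orthogonal, because $e_\theta$ is central in $\ut$ and $\xi$ vanishes on
$\ut(1)\supset[\ut(0),\ut(1)]$. If $\alpha$ is a root of $\ut(1)$, then so is $\theta-\alpha=-r_\theta(\alpha)$, and
$[e_\alpha,e_{\theta-\alpha}]$ is a non-zero multiple of $e_\theta$. Hence $B_\xi$ is non-degenerate on $\ut(1)$, and its kernel on $\ut$ is the sum of
$\Bbbk e_\theta$ and its kernel on $\ut(0)$.
\end{proof}

\section{A degeneration of seaweeds and the index}\label{sect:deg}

\noindent
In this section, $\g$ is an arbitrary reductive Lie algebra.

\begin{thm}\label{thm:weyl}
For every seaweed $\q\subset\g$, one has $\ind\q=\dim\{x\in\te\mid w_1x=w_2x\}$.
\end{thm}

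We work in the reductive Lie algebra $\de=\el_1\oplus\el_2$, equipped with the non-degenerate invariant form
\[
\langle(x_1,x_2),(y_1,y_2)\rangle=(x_1,y_1)-(x_2,y_2).
\]
It has the triangular decomposition $\de=\ut^-\oplus\h\oplus\ut$, where $\h=\te\oplus\te$ and $\ut=\ut_1^-\oplus\ut_2^+$. The longest element is
$w=(w_1,w_2)$. The diagonal $\ah=\{(x,x)\mid x\in\te\}$ is its own orthogonal complement in $\h$, and the right-hand side in
Theorem~\ref{thm:weyl} equals
\[
m:=\dim(\ah\cap w\ah).
\]

Let $\pi_i\colon\g\to\el_i$ be the projection along the root spaces outside $\el_i$. For $c\in\Bbbk$, define $\q_c\subset\de$ as the
span of $\ah$ and of the vectors
\begin{equation}\label{eq:basis}
\bigl(e_{-\alpha},\,c^{\hgt\alpha}\pi_2(e_{-\alpha})\bigr),\ \ \alpha\in\Delta_1^+;\qquad
\bigl(c^{\hgt\alpha}\pi_1(e_\alpha),\,e_\alpha\bigr),\ \ \alpha\in\Delta_2^+ .
\end{equation}
Together with a fixed basis of $\ah$, they form a basis of $\q_c$ that is polynomial in $c$. At $c=0$ we get the
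solvable subalgebra $\q_0=\ah\oplus\ut$.

\begin{lm}\label{lm:family}
If $c\ne0$, then $\q_c$ is an isotropic subalgebra of\/ $\de$, and $\q_c\simeq\q$.
\end{lm}
\begin{proof}
On $\p_i$, the map $\pi_i$ is the quotient by the nilradical, which is orthogonal to $\p_i$. So it preserves both the
bracket and the form $(\ ,\ )$. Hence $(\pi_1,\pi_2)\colon\q\to\de$ is a homomorphism with isotropic image. By \eqref{eq:q},
it is injective and its image is $\q_1$. The automorphism of $\de$ that fixes $\h$ and $\el_2$ pointwise and
multiplies each $e_\alpha\in\el_1$ by $c^{\hgt\alpha}$ preserves $\langle\ ,\ \rangle$ and takes $\q_1$ to $\q_c$.
\end{proof}

\begin{lm}\label{lm:upper}
We have $\ind\q\le m$.
\end{lm}
\begin{proof}
Take $\cK$ and $\xi$ from Lemma~\ref{lm:cascade}, and extend $\xi$ to $\de$ by zero on $\ut^-\oplus\h$.
The matrix of $B_\xi$ in our basis of $\q_c$ is polynomial in $c$, so for generic $c$ its rank is at least its rank at $c=0$.
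By Lemma~\ref{lm:family}, it suffices to show that the kernel of $B_\xi$ on $\q_0$ has dimension $m$.

Write $\ut=\gt k\oplus\ut'$, where $\gt k$ is spanned by the $e_\beta$ with $\beta\in\cK$, and $\ut'$ by the remaining root vectors.
By Lemma~\ref{lm:cascade}(ii), $B_\xi$ is non-degenerate on $\ut'$ and $B_\xi(\gt k,\ut)=0$. Also $B_\xi(\ah,\ah\oplus\ut')=0$.
So the kernel in question is the direct sum of the left and right kernels of the pairing $B_\xi\colon\ah\times\gt k\to\Bbbk$.

Let $\h^\pm$ be the $(\pm1)$-eigenspaces of the involution $w$. They are orthogonal complements of each other in $\h$. Define
$h_\beta\in\h$ by $\langle x,h_\beta\rangle=\beta(x)$ for $x\in\h$. By Lemma~\ref{lm:cascade}(i), the $h_\beta$ with $\beta\in\cK$ form a basis of $\h^-$.
Since $B_\xi(x,e_\beta)=\langle x,h_\beta\rangle$, the map $e_\beta\mapsto h_\beta$ identifies our pairing with
$\langle\ ,\ \rangle\colon\ah\times\h^-\to\Bbbk$. Its two kernels are $\ah\cap\h^+$ and $\ah^\perp\cap\h^-=\ah\cap\h^-$.
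These are the two eigenspaces of $w$ on the $w$-stable space $\ah\cap w\ah$, so their dimensions add up to $m$.
\end{proof}

\begin{lm}\label{lm:lower}
We have $\ind\q\ge m$.
\end{lm}
\begin{proof}
Let $D$ be a connected reductive group with Lie algebra $\de$, acting on $\de$ by the adjoint representation. Let $H\subset D$ be the maximal
torus with Lie algebra $\h$, and $\dot w\in D$ a representative of $w$. Since $\ut\subset\q_0$ and $\dot w\ut=\ut^-$, the equality
\begin{equation}\label{eq:span}
\q_c+\h+\dot w\q_c=\de
\end{equation}
holds for $c=0$. It is an open condition on $c$, so we can fix $c\ne0$ for which it holds. Put $N=\dim\q_c$.
For $g\in D$, consider the bilinear form
\[
C_g(x,y)=\langle gx,y\rangle,\qquad x,y\in\q_c .
\]

1) \ {\it The rank of $C_g$ is at most $N-m$ for every $g\in D$.}
Let $R$ be the identity component of the normaliser of $\q_c$ in $D$. Its Lie algebra contains $\q_c$. Consider the map
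\[
R\times H\times R\to D,\qquad (g_1,h,g_2)\mapsto g_1h\dot wg_2 .
\]
The image of its differential at $(1,1,1)$, translated on the right by $\dot w^{-1}$, contains the left-hand side of \eqref{eq:span}.
Hence the map is dominant. As the bound on the rank is a closed condition, we may assume that $g=g_1h\dot wg_2$.
The torus $H$ fixes $\h$ pointwise, so $\ah\cap w\ah$ lies in both $\q_c$ and $h\dot w\q_c$. Therefore the $m$-dimensional space
$g_1(\ah\cap w\ah)$ lies in both $\q_c$ and $g\q_c$. Since $g\q_c$ is isotropic, this space is in the right kernel of $C_g$.

2) \ Every $\xi\in\q_c^*$ is of the form $\langle z,\cdot\,\rangle$ with $z\in\de$. Take $g=\exp(\varepsilon z)\in D(\Bbbk[[\varepsilon]])$.
Because $\q_c$ is isotropic and $\langle\ ,\ \rangle$ is invariant,
\[
C_g(x,y)=\varepsilon\langle[z,x],y\rangle+O(\varepsilon^2)=\varepsilon B_\xi(x,y)+O(\varepsilon^2).
\]
By 1), each minor of $C_g$ of order $k=N-m+1$ vanishes identically on $D$. Its coefficient of $\varepsilon^k$ is the
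corresponding minor of $B_\xi$, which therefore vanishes too. Thus $\dim\Ker B_\xi\ge m$ for all $\xi$, and $\ind\q=\ind\q_c\ge m$.
\end{proof}

Lemmas~\ref{lm:upper} and~\ref{lm:lower} together prove Theorem~\ref{thm:weyl}.

\section{The index in terms of symplectic meander graphs}\label{sect:C}

\begin{thm}[{\cite[Theorem\,3.2]{PY}}]\label{thm:main}
Let $\un a$ and $\un b$ be compositions with sums at most $n$, and let $\Gamma=\Gamma^{\sf C}_n(\un a{\mid}\un b)$. Then
\[
\ind\q^{\sf C}_n(\un a{\mid}\un b)=\#\{\text{cycles of\/ }\Gamma\}+\tfrac12\,\#\{\text{segments of\/ $\Gamma$ that are not $\sigma$-stable}\}.
\]
\end{thm}
\begin{proof}
The longest element for $\gt{gl}_a$ reverses the order of the coordinates. The longest element for $\gt{sp}_{2d}$ is $-1$, which on $\te$ amounts to
reversing the middle block. Hence $w_1f=f\circ\tau_1$ and $w_2f=f\circ\tau_2$ for $f\in\te$. By Theorem~\ref{thm:weyl}, the index is the
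dimension of the space of functions $f\colon I\to\Bbbk$ such that
\begin{equation}\label{eq:f}
f\circ\tau_1=f\circ\tau_2\qquad\text{and}\qquad f\circ\sigma=-f .
\end{equation}
At a vertex of degree two, the first equation says that $f$ takes equal values at the two neighbours. At a vertex of degree one, it says that
$f$ takes equal values at that vertex and at its neighbour. So it holds if and only if $f$ is constant on each of the following sets,
which we call {\it classes}: the vertex set of a segment, and either of the two sets of alternate vertices of a cycle.

The involution $\sigma$ permutes the classes. The second equation forces $f$ to vanish on the $\sigma$-stable ones, and leaves one free parameter
for each pair of classes that are interchanged. Hence the index is half the number of classes that are not $\sigma$-stable.

It remains to see that neither class of a cycle is $\sigma$-stable. If one of them were, the cycle would meet both halves of $I$. It would then
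contain an arc with ends $i$ and $\sigma(i)$. These ends lie in different classes of the cycle, so $\sigma$ would interchange the two classes, a contradiction.
\end{proof}

\begin{ex}
The graph $\Gamma^{\sf C}_2(\varnothing{\mid}2)$ is the single cycle $1,2,3,4$. Its classes $\{1,3\}$ and $\{2,4\}$ are interchanged by $\sigma$. The solutions
of \eqref{eq:f} are the multiples of $(1,-1,1,-1)$, and the index is $1$.
The graph $\Gamma^{\sf C}_8(3,4{\mid}5,3)$ consists of the segments $\{2,4,7\}$ and $\{10,13,15\}$, which are interchanged by $\sigma$, and of one $\sigma$-stable
segment through the other ten vertices. Here the index is again $1$.
\end{ex}

\section{On seaweeds in the other types}\label{sect:other}

\noindent
We end with three known formulas that come out of the same argument.

{\sf 1)} \ For $\gt{gl}_n$, the Cartan subalgebra consists of all functions on the vertices of the meander graph, and only the first equation in \eqref{eq:f} is present.
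So the index is the number of classes, that is, $2\,\#\{\text{cycles}\}+\#\{\text{segments}\}$. This is the formula of~\cite{DK}.

{\sf 2)} \ The seaweeds in $\gt{so}_{2n+1}$ and $\spn$ given by the same pair of compositions have the same $\te$, $w_1$, and $w_2$.
Hence Theorem~\ref{thm:main} holds in type {\sf B} as well, as observed in~\cite[Section\,5]{PY}.

{\sf 3)} \ For arbitrary $\g$, let $E_i\subset\te^*$ be the span of the roots in $\cK$ that belong to $\el_i$. The pairing $\ah\times\gt k\to\Bbbk$ in the proof of
Lemma~\ref{lm:upper} has rank $\dim(E_1+E_2)$, while $\dim\ah=\rk\g$ and $\dim\gt k=\dim E_1+\dim E_2$. Adding the dimensions of its two kernels, we obtain
\[
\ind\q=\rk\g+\dim E_1+\dim E_2-2\dim(E_1+E_2),
\]
which is the formula conjectured in~\cite[Conj.\,4.7]{TY} and proved in~\cite[Section\,8]{J06}.

\end{document}
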